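\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\om}{\omega}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[$\sigma$-sets, $\lambda$-sets, and $\kappa$-sets]
{A $\lambda$-Set That Is Not a $\sigma$-Set in ZFC,\\
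and a Model in Which Every $\kappa$-Set Is a $\lambda$-Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In ZFC, Cantor space contains a $\lambda$-set that is not a
$\sigma$-set, and hence not a $Q$-set. Its cardinality is
$\mathfrak b$, the least possible. On the other hand, it is
consistent that every $\kappa$-set is a $\lambda$-set. In the same
model, the space of Baire-one functions on a first countable
Tychonoff space is Baire only if it is Choquet. These results solve
two problems of Gabriyelyan, Osipov, and Reznichenko and one of
Osipov and Reznichenko. The example is obtained by splicing members
of a $\mathfrak b$-scale at ordinals of countable cofinality. The
consistency result uses reflection of $\omega$-splitting families.
\end{abstract}
\maketitle

\section{Introduction and background}

A separable metrizable space is a \emph{$\lambda$-set} if all its
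countable subsets are $G_\delta$, a \emph{$\sigma$-set} if all its
$F_\sigma$ subsets are $G_\delta$, and a \emph{$Q$-set} if all its
subsets are $G_\delta$. See~\cite{Miller1984} for these classical
notions. Two weakenings of the $\lambda$-property have been studied
more recently. In a \emph{weak $\lambda$-set}~\cite{RRS}, disjoint
countable sets are separated by sets that are both $F_\sigma$ and
$G_\delta$. In a \emph{$\kappa$-set}~\cite{GOR}, every sequence of
pairwise disjoint finite sets has an infinite subsequence whose union
is $G_\delta$. Thus
\begin{equation}\label{eq:diagram}
\text{countable}\ \Longrightarrow\ Q\ \Longrightarrow\ \sigma\
\Longrightarrow\ \lambda\ \Longrightarrow\ \kappa,
\qquad\qquad
\lambda\ \Longrightarrow\ \text{weak }\lambda .
\end{equation}
This paper determines for which of these implications ZFC provides a
counterexample to the converse.

The first two implications reverse in Miller's model with no
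uncountable $\sigma$-sets~\cite{Miller1979}. Osipov and
Lipin~\cite{OL} showed that the last one does not reverse under
$\pfrak=\cfrak$, and they asked for a ZFC example. Corral Rojas,
de Oliveira Rodrigues, and dos Santos Ronchim~\cite{CRR} obtained the
same theorem independently and answered the question: weak
$\lambda$-sets are $\lambda$-sets if $\sfrak<\bfrak$, and also in the
Cohen model.

The other two implications have remained open. Under the continuum
hypothesis (CH), $\lambda$-sets that are not $\sigma$-sets go back to
Mazurkiewicz and Szpilrajn~\cite{MS}; see also~\cite{Mauldin}.
Consistent examples of $\kappa$-sets that are not $\lambda$-sets come
from $\gamma$-sets~\cite{Osipov,GOR}. Gabriyelyan, Osipov, and
Reznichenko asked whether examples of either kind exist in ZFC
\cite[Problems~4.10 and~4.11]{GOR}. Even a $\lambda$-set that is not a
$Q$-set has been available only under additional
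axioms~\cite[Remark~4.21]{OR}.

Both problems concern the space $B_1(X)$ of pointwise limits of
sequences of continuous real functions on $X$, with the topology
inherited from $\mathbb R^X$. The five classes in the first chain of
\eqref{eq:diagram} consist of the separable metrizable $X$ for which
$B_1(X)$ is, respectively, Polish, complete, sequentially complete,
Choquet, and Baire \cite[Section~4]{GOR}.

Our main theorem settles Problem~4.11 of~\cite{GOR} and uses no
hypothesis beyond ZFC.

\begin{theorem}\label{thm:main}
There is a set $X\subseteq2^\om$ of cardinality $\bfrak$ such that
\begin{enumerate}
\item every countable subset of $X$ is $G_\delta$ in $X$;
\item some $F_\sigma$ subset of $X$ is not $G_\delta$ in $X$.
\end{enumerate}
Thus $X$ is a $\lambda$-set that is neither a $\sigma$-set nor a
$Q$-set.
\end{theorem}

The cardinality is optimal, since every smaller set is a $\sigma$-set
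\cite[Theorem~9.1]{vanDouwen}. The second theorem gives a negative
answer to Problem~4.10. We replace the word ``set'' by ``space'' when
the definitions above are applied to arbitrary topological spaces, and
we put $B_1(X,[0,1])=B_1(X)\cap[0,1]^X$.

\begin{theorem}\label{thm:collapse}
It is consistent relative to ZFC, with arbitrarily large continuum,
that the following are equivalent for every first countable Tychonoff
space $X$.
\begin{enumerate}
\item $X$ is a $\lambda$-space.
\item $X$ is a weak $\lambda$-space.
\item $X$ is a $\kappa$-space.
\item $B_1(X)$ is a Choquet space.
\item $B_1(X)$ is a Baire space.
\item $B_1(X,[0,1])$ is not meager in itself.
\end{enumerate}
\end{theorem}

Consequently, $\sigma\Rightarrow\lambda$ is the one and only
implication in \eqref{eq:diagram} whose converse is refutable in ZFC.
The consistency of (i)$\Leftrightarrow$(ii) alone is due to~\cite{CRR}.
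In Section~\ref{sec:role} we show that neither $\sfrak<\bfrak$ nor the
Cohen model yields (i)$\Leftrightarrow$(iii). There we also give a
combinatorial statement that, under $\bfrak=\dfrak$, is equivalent to
the existence of a $\kappa$-set that is not a $\lambda$-set.

It is consistent that all $\lambda$-sets have cardinality less than
$\cfrak$~\cite{Miller1983}. A proof of Theorem~\ref{thm:main}
therefore cannot spend a new point on each $G_\delta$ set. We use
instead Rothberger's observation~\cite{Rothberger} that a
$\bfrak$-scale is concentrated on the finite subsets of $\om$, once in
each coordinate of a product. The first use, followed by a closing-off
argument, reflects a given $G_\delta$ set to a section indexed by an
ordinal of countable cofinality. The second finds a point of $X$ in
that section. Theorem~\ref{thm:collapse} follows the strategy by which
Dow~\cite{Dow} proved it consistent that Fr\'echet--Urysohn
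$\alpha_2$-spaces are $\alpha_1$-spaces.

\section{Notation and the bounding number}

We regard the points of $2^\om$ as subsets of $\om$. The finite ones
form $\Fin$ and the infinite ones form $[\om]^\om$. The increasing
enumeration of $z\in[\om]^\om$ is denoted by $e_z$. A star on one of
the relations $=$, $\leq$, $<$, $\subseteq$ allows finitely many
exceptions. A $\Delta^0_2$ set is one that is both $F_\sigma$ and
$G_\delta$.

The cardinals $\pfrak,\sfrak,\bfrak,\dfrak,\cfrak$ are as
in~\cite{Blass}. In particular, $\bfrak$ is the least size of a
$\leq^*$-unbounded subset of $\om^\om$, and it is regular and
uncountable. A \emph{$\bfrak$-scale} is a sequence
$(x_\alpha)_{\alpha<\bfrak}$ in $[\om]^\om$ whose enumerations are
$<^*$-increasing and unbounded. Such sequences exist in ZFC: at stage
$\alpha$, make $e_{x_\alpha}$ eventually exceed the earlier
enumerations and the $\alpha$-th member of a fixed unbounded family.
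Note that $x_\alpha$ can be chosen inside any prescribed infinite set.

The three lemmas of this section are standard. Let $X$ be a first
countable $T_1$ space. Its finite subsets are $G_\delta$. Given an
injectively enumerated set $C=\{c_k:k<\om\}\subseteq X$, we fix a
decreasing base $(V_{k,n})_{n<\om}$ of open neighborhoods of each
$c_k$ and write
\[
J_g(x)=\{k<\om:x\in V_{k,g(k)}\}\qquad(g\in\om^\om,\ x\in X).
\]
If $g\leq^*g'$, then $J_{g'}(x)\subseteq^*J_g(x)$.

\begin{lemma}[The point-finite test]\label{lem:test}
If there is $g\in\om^\om$ such that $J_g(x)$ is finite for all
$x\in X\setminus C$, then $C$ is $G_\delta$ in $X$.
\end{lemma}
\begin{proof}
The open sets $O_n=\bigcup_kV_{k,g(k)+n}$ contain $C$. Let
$x\notin C$. For large $n$, the point $x$ lies outside $V_{k,g(k)+n}$
for each of the finitely many $k\in J_g(x)$. Then $x\notin O_n$.
\end{proof}

\begin{lemma}\label{lem:union}
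A separable metrizable space $X$ that is the union of fewer than
$\bfrak$ closed $\lambda$-subspaces is a $\lambda$-set. In particular,
$X$ is a $\lambda$-set if $|X|<\bfrak$.
\end{lemma}
\begin{proof}
Let $C=\{c_k:k<\om\}\subseteq X$. If $Y$ is a closed
$\lambda$-subspace, then $Y\setminus C$ is $F_\sigma$ in $X$. Hence
$X\setminus C$ is the union of a family $\mathcal F$ of fewer than
$\bfrak$ closed sets. For $F\in\mathcal F$, choose $g_F\in\om^\om$
with $V_{k,g_F(k)}\cap F=\varnothing$ for all $k$. Any common
$\leq^*$-bound of the functions $g_F$ satisfies the hypothesis of
Lemma~\ref{lem:test}.
\end{proof}

\begin{lemma}[Rothberger]\label{lem:roth}
Let $(x_\alpha)_{\alpha<\bfrak}$ be a $\bfrak$-scale and
$S=\{x_\alpha:\alpha<\bfrak\}$.
\begin{enumerate}
\item If $F\subseteq[\om]^\om$ is $F_\sigma$ in $2^\om$, then
$\{e_z:z\in F\}$ is bounded.
\item Every $G_\delta$ subset of $2^\om$ that includes $\Fin$ contains
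$x_\alpha$ for all sufficiently large $\alpha<\bfrak$.
\item Every countable subset of $S$ is $G_\delta$ in $\Fin\cup S$.
\end{enumerate}
In particular, $S$ is a $\lambda$-set and $\Fin\cup S$ is not.
\end{lemma}
\begin{proof}
The map $z\mapsto e_z$ is continuous on $[\om]^\om$, and
$\sigma$-compact subsets of $\om^\om$ are bounded. This gives (i).
Every cofinal part of the scale is unbounded, so (ii) follows by
applying (i) to the complement. For $\beta<\bfrak$, the set
\[
\{z\subseteq\om:|z\cap[0,e_{x_\beta}(n))|>n
\text{ for infinitely many }n\}
\]
is $G_\delta$, and its trace on $\Fin\cup S$ is
$\{x_\alpha:\alpha<\beta\}$. This trace is a $\lambda$-set by
Lemma~\ref{lem:union}. Every countable subset of $S$ lies in such a
trace, which proves (iii).
\end{proof}

\section{The splicing lemma}

In this section and the next, fix a $\bfrak$-scale
$(x_\alpha)_{\alpha<\bfrak}$ and put
\[
f_\alpha=e_{x_\alpha},\qquad
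L_\alpha=\{u\in\om^\om:u=^*f_\alpha\},\qquad
W=\{\gamma<\bfrak:\operatorname{cf}(\gamma)=\om\}.
\]
Each $L_\alpha$ is countable. For $\gamma\in W$ we place a
$\lambda$-set between $f_\gamma$ and its predecessors. Its members
follow one predecessor after another, and a second $\bfrak$-scale
supplies the times at which they switch.

\begin{lemma}[Splicing]\label{lem:splice}
For every $\gamma\in W$ there is a $\lambda$-set
$Y_\gamma\subseteq\om^\om$ of cardinality $\bfrak$ such that
\begin{enumerate}
\item $f_\alpha<^*u<^*f_\gamma$ whenever $\alpha<\gamma$ and
$u\in Y_\gamma$;
\item $Y_\gamma$ meets every $G_\delta$ subset of $\om^\om$ that
includes $\bigcup_{\alpha<\gamma}L_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\alpha_0<\alpha_1<\cdots$ with supremum $\gamma$ and write
$h_n=f_{\alpha_n}$. Choose integers $N_0<N_1<\cdots$ such that
\begin{equation}\label{eq:order}
h_0(k)<h_1(k)<\dots<h_{n+1}(k)<f_\gamma(k)\qquad(k\geq N_n).
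\end{equation}
For $\xi<\bfrak$, let $z_\xi=\{N_n+f_\xi(n):n<\om\}$. Then
$(z_\xi)_{\xi<\bfrak}$ is a $\bfrak$-scale, so
$Z=\{z_\xi:\xi<\bfrak\}$ is a $\lambda$-set. Every $z\in Z$ satisfies
$e_z(n)\geq N_n$ for all $n$. Define $\Phi:2^\om\to\om^\om$ by
\[
\Phi(z)(k)=h_{|z\cap[0,k]|}(k),
\]
and let $Y_\gamma=\Phi[Z]$. The value $\Phi(z)(k)$ depends only on
$z\cap[0,k]$, so $\Phi$ is continuous.

Let $z,z'\in Z$ first differ at $k$. We may assume that $k\in z$, say
$k=e_z(n)$. The functions $\Phi(z)$ and $\Phi(z')$ agree below $k$.
Since $k\geq N_n$, \eqref{eq:order} gives
\[
\Phi(z')(k)=h_n(k)<h_{n+1}(k)=\Phi(z)(k).
\]
Thus $\Phi$ preserves the place of the first difference between points
of $Z$. It is therefore a homeomorphism of $Z$ onto $Y_\gamma$, and
$Y_\gamma$ is a $\lambda$-set of cardinality $\bfrak$.

To prove (i), let $z\in Z$, $n<\om$, and $k\geq e_z(n)$. There is
$j\geq n$ with $e_z(j)\leq k<e_z(j+1)$. Then
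$\Phi(z)(k)=h_{j+1}(k)$ and $k\geq N_j$, so
$h_n(k)<\Phi(z)(k)<f_\gamma(k)$. Hence
$h_n<^*\Phi(z)<^*f_\gamma$ for every $n$. This suffices because the
$\alpha_n$ are cofinal in $\gamma$.

To prove (ii), let $G$ be a $G_\delta$ set that includes $L_\alpha$
for all $\alpha<\gamma$. If $s\in\Fin$ has $n$ elements, then
$\Phi(s)=^*h_n$, so $\Phi(s)\in L_{\alpha_n}$. Thus $\Phi^{-1}[G]$ is
a $G_\delta$ set including $\Fin$. It meets $Z$ by
Lemma~\ref{lem:roth}(ii), and so $G$ meets $Y_\gamma$.
\end{proof}

\section{Construction and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\om^\om\times2^\om$ embeds in $2^\om$, so it is enough to
construct $X$ there. With $Y_\gamma$ as in Lemma~\ref{lem:splice},
define
\[
A=\bigcup_{\alpha<\bfrak}(L_\alpha\times\Fin),
\qquad
X=A\cup\bigcup_{\gamma\in W}(Y_\gamma\times\{x_\gamma\}).
\]
Then $|X|=\bfrak$. The sets $x_\gamma$ are infinite and distinct.
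Hence $A=X\cap(\om^\om\times\Fin)$ is $F_\sigma$ in $X$, and each
$Y_\gamma\times\{x_\gamma\}=X\cap(\om^\om\times\{x_\gamma\})$ is
closed in $X$.

We first show that $X$ is a $\lambda$-set. For $\beta<\bfrak$, put
\[
X_\beta=\{(u,z)\in X:u(k)<f_\beta(k)\text{ for infinitely many }k\}.
\]
This is a $G_\delta$ subset of $X$. A function $u\in L_\alpha$
satisfies $u<^*f_\beta$ if $\alpha<\beta$ and $f_\beta\leq^*u$
otherwise. By Lemma~\ref{lem:splice}(i), a function $u\in Y_\gamma$
satisfies $u<^*f_\beta$ if $\gamma\leq\beta$ and $f_\beta<^*u$
otherwise. Therefore
\begin{equation}\label{eq:initial}
X_\beta=\bigcup_{\alpha<\beta}(L_\alpha\times\Fin)\ \cup
\bigcup_{\gamma\in W,\ \gamma\leq\beta}(Y_\gamma\times\{x_\gamma\}).
\end{equation}
The first union has fewer than $\bfrak$ points. The second consists of
fewer than $\bfrak$ closed $\lambda$-subspaces. By
Lemma~\ref{lem:union}, $X_\beta$ is a $\lambda$-set. Since $\bfrak$
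has uncountable cofinality, \eqref{eq:initial} shows that a countable
set $C\subseteq X$ lies in some $X_\beta$. Then $C$ is $G_\delta$ in
$X_\beta$, and hence in $X$.

We now show that $A$ is not $G_\delta$ in $X$. Let $G$ be a $G_\delta$
subset of $\om^\om\times2^\om$ with $A\subseteq G$. For
$u\in L_\alpha$, the section $\{z:(u,z)\in G\}$ is a $G_\delta$ set
including $\Fin$. By Lemma~\ref{lem:roth}(ii), it contains a tail of
the scale. As $L_\alpha$ is countable, there is
$\varphi(\alpha)<\bfrak$ such that
\begin{equation}\label{eq:tail}
L_\alpha\times\{x_\xi\}\subseteq G
\qquad(\varphi(\alpha)\leq\xi<\bfrak).
\end{equation}
By the regularity of $\bfrak$, choose
$\gamma_0<\gamma_1<\cdots<\bfrak$ with $\varphi(\alpha)<\gamma_{n+1}$
whenever $\alpha<\gamma_n$. Their supremum $\gamma$ belongs to $W$,
and $\varphi(\alpha)<\gamma$ for all $\alpha<\gamma$. By
\eqref{eq:tail}, the $G_\delta$ set
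\[
\{u\in\om^\om:(u,x_\gamma)\in G\}
\]
includes $\bigcup_{\alpha<\gamma}L_\alpha$. By
Lemma~\ref{lem:splice}(ii), it contains some $u\in Y_\gamma$. The
point $(u,x_\gamma)$ belongs to $G\cap X$ and not to $A$. Thus
$G\cap X\neq A$.
\end{proof}

The first part of the next corollary answers the question of Osipov
and Reznichenko \cite[Section~4]{OR} whether ZFC provides a separable
metrizable $X$ with $B_1(X)$ not realcompact. The second part was
proved under CH in \cite[Section~3]{RRS}.

\begin{corollary}\label{cor:zfc}
The following objects exist in ZFC.
\begin{enumerate}
\item A set $X\subseteq2^\om$ such that $B_1(X)$ is Choquet but is
neither sequentially complete nor realcompact.
\item An almost disjoint family of branches of $2^{<\om}$ whose
Isbell--Mr\'owka space is pseudonormal but not almost-normal.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $X$ from Theorem~\ref{thm:main}. For a $\lambda$-set $X$, the
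space $B_1(X)$ is Choquet~\cite{BG}. It is sequentially complete only
if $X$ is a $\sigma$-set \cite[Proposition~2.2 and Theorem~3.4]{GOR},
and realcompact only if $X$ is a $Q$-set \cite[Proposition~4.19]{OR}.
The Isbell--Mr\'owka space of the branches determined by $X$ is
pseudonormal exactly when $X$ is a $\lambda$-set, and almost-normal
exactly when $X$ is a $\sigma$-set
\cite[Proposition~3.3 and Theorem~2.9]{RRS}.
\end{proof}

\begin{remark}
A \emph{$\Delta$-set} is a set of reals in which every decreasing
sequence of subsets with empty intersection can be enlarged to a
decreasing sequence of open sets with empty intersection. Our $X$ is
not a $\Delta$-set either. Enumerate $\Fin$ injectively as
$(s_k)_{k<\om}$, let $A_k=X\cap(\om^\om\times\{s_k\})$, and fix a
compatible metric $d$ on $X$. If decreasing open sets
$U_n\supseteq\bigcup_{k\geq n}A_k$ had empty intersection, then
\[
A=\bigcap_{n<\om}\bigcup_{k<\om}\{x\in U_k:d(x,A_k)<2^{-n}\}
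\]
would be $G_\delta$ in $X$.
\end{remark}

\section{Splitting by \texorpdfstring{$\Delta^0_2$}{Delta-0-2} sets}

We turn to Theorem~\ref{thm:collapse}. A set $P$ \emph{splits} a set
$E$ if $E\cap P$ and $E\setminus P$ are infinite. A family
$\mathcal S\subseteq\mathcal P(\om)$ is \emph{splitting} if each
infinite subset of $\om$ is split by a member of $\mathcal S$. It is
\emph{$\om$-splitting} if any countably many infinite subsets of $\om$
are split by a single member of $\mathcal S$. We use the following
form of the reflection principle from~\cite{Dow}.
\begin{itemize}[leftmargin=3em]
\item[(R)] Every $\om$-splitting family has a splitting subfamily of
cardinality less than $\bfrak$.
\end{itemize}

Call a space $X$ \emph{$\Delta^0_2$-splitting} if for every sequence
$(E_n)_{n<\om}$ of countably infinite subsets of $X$, some
$\Delta^0_2$ subset of $X$ splits all the $E_n$.

\begin{lemma}\label{lem:weakest}
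A Tychonoff space $X$ is $\Delta^0_2$-splitting if it is a weak
$\lambda$-space, if it is a $\kappa$-space, or if $B_1(X,[0,1])$ is
not meager in itself.
\end{lemma}
\begin{proof}
Given $(E_n)_{n<\om}$, choose pairwise disjoint finite sets
$M_k\subseteq X$ such that $M_k$ meets $E_n$ whenever $n\leq k$. In a
weak $\lambda$-space, take a $\Delta^0_2$ set separating
$\bigcup_kM_{2k}$ from $\bigcup_kM_{2k+1}$. In a $\kappa$-space, take
a $G_\delta$ set that is the union of infinitely many of the $M_{2k}$;
being countable, it is also $F_\sigma$. Either set splits every $E_n$.

Suppose that $B_1(X,[0,1])$ is not meager in itself. For $n<\om$ and
finite $F\subseteq E_n$, consider the functions $f\in B_1(X,[0,1])$
that take both a value above $3/5$ and a value below $2/5$ on
$E_n\setminus F$. They form an open set. This set is dense, because
continuous functions take arbitrary prescribed values at finitely many
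points. Choose $f$ in all of these countably many dense open sets.
Then $\{f>3/5\}$ and $\{f<2/5\}$ both have infinite intersection with
every $E_n$.

Write $f=\lim_j\psi_j$ with $\psi_j$ continuous. The zero-sets
\[
Z_{2m}=\bigcap_{j\geq m}\{\psi_j\geq2/5\},\qquad
Z_{2m+1}=\bigcap_{j\geq m}\{\psi_j\leq3/5\}
\]
cover $X$. Cozero-sets are $F_\sigma$, so the differences
$D_m=Z_m\setminus\bigcup_{l<m}Z_l$ partition $X$ into $F_\sigma$ sets.
Hence $P=\bigcup_mD_{2m}$ is $\Delta^0_2$. It includes $\{f>3/5\}$ and
misses $\{f<2/5\}$, so it splits every $E_n$.
\end{proof}

\begin{lemma}\label{lem:collapse}
Assume \textup{(R)}. Every first countable $\Delta^0_2$-splitting
$T_1$ space $X$ is a $\lambda$-space.
\end{lemma}
\begin{proof}
Let $C=\{c_k:k<\om\}\subseteq X$ be enumerated injectively. For a
$\Delta^0_2$ set $P\subseteq X$, put $a_P=\{k:c_k\in P\}$. The sets
$a_P$ form an $\om$-splitting family. By (R), there is a collection
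$\mathcal D$ of fewer than $\bfrak$ many $\Delta^0_2$ sets such that
$\{a_P:P\in\mathcal D\}$ is splitting.

For $P\in\mathcal D$, write $P=\bigcap_kO_k$ and
$X\setminus P=\bigcap_kO'_k$, where both sequences are decreasing and
consist of open sets. Choose $g_P\in\om^\om$ so that
\[
V_{k,g_P(k)}\subseteq O_k\quad(k\in a_P),\qquad
V_{k,g_P(k)}\subseteq O'_k\quad(k\notin a_P).
\]
A point $x\notin P$ belongs to only finitely many $O_k$, so
$J_{g_P}(x)\cap a_P$ is finite. Likewise $J_{g_P}(x)\setminus a_P$ is
finite when $x\in P$.

Take $g$ with $g_P\leq^*g$ for all $P\in\mathcal D$, and let $x\in X$.
For each $P\in\mathcal D$ we have $J_g(x)\subseteq^*J_{g_P}(x)$, so
$a_P$ does not split $J_g(x)$. By the choice of $\mathcal D$, the set
$J_g(x)$ is finite. Lemma~\ref{lem:test} shows that $C$ is $G_\delta$.
\end{proof}

\section{A model of the reflection principle}

The preservation argument in this section is known. It goes back to
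Baumgartner and Dordal~\cite{BD}, and the property used below is the
strong preservation of $\om$-hitting families studied by Brendle and
Hru\v s\'ak~\cite{BH}. We give the proof in the form we need.

Let $\mathbb D$ be the tree version of Hechler forcing. A condition is
a tree $T\subseteq\om^{<\om}$ with a node $s$, its stem, such that all
nodes of $T$ are comparable with $s$, and every $t\in T$ extending $s$
satisfies $t^\frown i\in T$ for all but finitely many $i$. The order is
inclusion. For such $t$, the nodes of $T$ comparable with $t$ form a
condition $T_t$ with stem $t$. Conditions with equal stems are
compatible, so $\mathbb D$ is ccc. The generic branch dominates the
ground model.

Let $\dot J$ be a name for an infinite subset of $\om$ in some forcing.
A countable family $\mathcal J\subseteq[\om]^\om$ \emph{controls}
$\dot J$ if every ground model set that has infinite intersection with
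each member of $\mathcal J$ is forced to have infinite intersection
with $\dot J$.

\begin{lemma}\label{lem:control}
In a finite support iteration of $\mathbb D$ of any length, every name
$\dot J$ for an infinite subset of $\om$ is controlled by a countable
family.
\end{lemma}
\begin{proof}
First let $\dot J$ be a $\mathbb D$-name. For $t\in\om^{<\om}$ and
$l<\om$, define
\[
K_t=\{k:\text{no condition with stem $t$ forces }k\notin\dot J\},
\qquad K_{t,l}=\bigcup_{i\geq l}K_{t^\frown i}.
\]
Let $\mathcal J$ consist of those $K_t$ and $K_{t,l}$ that are
infinite. Suppose that $a$ has infinite intersection with each member
of $\mathcal J$, and that a condition $T$ with stem $s$ forces
$a\cap\dot J\subseteq m$ for some $m<\om$.

For every $t\in T$ extending $s$, the condition $T_t$ shows that
$a\cap K_t\subseteq m$. Hence $K_t$ is finite. Fix such a $t$, and
choose $l$ with $t^\frown i\in T$ for all $i\geq l$. Then
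$a\cap K_{t,l}\subseteq m$, so $K_{t,l}$ is finite as well. If
$k\in K_{t,l}\setminus K_t$, some condition with stem $t$ forces
$k\notin\dot J$, and its restrictions show that
$k\notin K_{t^\frown i}$ for all but finitely many $i$. It follows
that $K_{t^\frown i}\subseteq K_t$ for all but finitely many $i$.

We can therefore prune $T$ to a condition $T'$ with stem $s$ such that
$K_t\subseteq K_s$ for all $t\in T'$ extending $s$. Since $K_s$ is
finite, some extension of $T'$ forces $k\in\dot J$ for some
$k\notin K_s$. Let $t$ be its stem. Conditions with stem $t$ are
pairwise compatible, so $k\in K_t\subseteq K_s$. This contradiction
shows that $\mathcal J$ controls $\dot J$.

Now let $\mathbb P_\eta$ be the iteration of length $\eta$ and argue
by induction. The case $\eta=0$ is trivial. If $\eta=\zeta+1$, the
first part gives $\mathbb P_\zeta$-names $\dot J_n$ for the members of
a family controlling $\dot J$ in the last step. The union of families
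controlling the $\dot J_n$ controls $\dot J$. If
$\operatorname{cf}(\eta)>\om$, then by the ccc $\dot J$ is equivalent
to a $\mathbb P_\zeta$-name for some $\zeta<\eta$.

Finally, let $\eta$ be the supremum of $\eta_0<\eta_1<\cdots$. Let
$\dot J_n$ be a $\mathbb P_{\eta_n}$-name for the infinite set of all
$k$ such that some condition of the quotient forcing forces
$k\in\dot J$. Each $p\in\mathbb P_\eta$ belongs to some
$\mathbb P_{\eta_n}$. If $p$ forces $a\cap\dot J\subseteq m$, then it
forces $a\cap\dot J_n\subseteq m$. So again the union of families
controlling the $\dot J_n$ controls $\dot J$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\theta$ be a regular uncountable cardinal with
$\mu^{\aleph_0}<\theta$ for all $\mu<\theta$. The finite support
iteration of $\mathbb D$ of length $\theta$ forces \textup{(R)} and
$\bfrak=\cfrak=\theta$.
\end{lemma}
\begin{proof}
Note that $\theta\geq\aleph_2$. Let $V[G]$ be the extension, and let
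$V[G_\eta]$, for $\eta<\theta$, be the intermediate models. By the ccc,
cofinalities are preserved, each $V[G_\eta]$ has fewer than $\theta$
reals, and no real first appears at a stage of uncountable cofinality.
Dominating reals are added cofinally often, so
$\bfrak=\cfrak=\theta$ in $V[G]$.

Let $\mathcal S$ be $\om$-splitting in $V[G]$. For each $\zeta<\theta$
there is $\zeta'<\theta$ such that, for every $\om$-sequence of
infinite sets in $V[G_\zeta]$, a member of
$\mathcal S\cap V[G_{\zeta'}]$ splits all its terms. Choose
$\eta<\theta$ of cofinality $\om_1$ closed under
$\zeta\mapsto\zeta'$, and put $\mathcal S_0=\mathcal S\cap V[G_\eta]$.
Then $|\mathcal S_0|<\bfrak$.

Let $J\in V[G]$ be an infinite subset of $\om$. Over $V[G_\eta]$, the
model $V[G]$ is an extension by a finite support iteration of
$\mathbb D$. By Lemma~\ref{lem:control}, applied in $V[G_\eta]$, a name
for $J$ is controlled by a countable family $\mathcal J$. An
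enumeration of $\mathcal J$ appears before stage $\eta$, so some
$a\in\mathcal S_0$ splits all members of $\mathcal J$. Both $a$ and
$\om\setminus a$ lie in $V[G_\eta]$, and hence both have infinite
intersection with $J$. Thus $\mathcal S_0$ is splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Lemma~\ref{lem:model} applies to $\theta=(\nu^{\aleph_0})^+$ for every
infinite $\nu$, so it suffices to derive the equivalences from (R).

Clearly (i) implies (ii) and (iii). Banakh and Gabriyelyan~\cite{BG}
proved that, for a Tychonoff space $X$ of countable pseudocharacter,
$B_1(X)$ is Choquet if and only if $X$ is a $\lambda$-space; see also
\cite[Theorem~1.1(iv)]{GOR}. Thus (i) implies (iv). Choquet spaces are
Baire, so (iv) implies (v). Composition with a homeomorphism
$\mathbb R\to(0,1)$ embeds $B_1(X)$ as a dense subspace of
$B_1(X,[0,1])$, so (v) implies (vi). By Lemmas~\ref{lem:weakest}
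and~\ref{lem:collapse}, each of (ii), (iii), and (vi) implies (i).
\end{proof}

\begin{corollary}
The existence of a separable metrizable space $X$ such that $B_1(X)$
is Baire but not Choquet is independent of ZFC.
\end{corollary}
\begin{proof}
There is such a space under CH \cite[Theorem~4.9]{GOR}, and there is
none in the model of Theorem~\ref{thm:collapse}.
\end{proof}

\section{The role of the hypothesis (R)}\label{sec:role}

Applied to $\mathcal P(\om)$, the principle (R) gives $\sfrak<\bfrak$.
For a weak $\lambda$-space, the family $\{a_P\}$ in the proof of
Lemma~\ref{lem:collapse} is all of $\mathcal P(\om)$. The inequality
$\sfrak<\bfrak$ is then enough, and one recovers the theorem
of~\cite{CRR}. For $\kappa$-sets it is not enough. To see this,
consider the following statement.
\begin{itemize}[leftmargin=3em]
\item[(T)] There is a sequence $(a_\alpha)_{\alpha<\bfrak}$ in
$[\om]^\om$ such that, whenever $(I_n)_{n<\om}$ are pairwise disjoint
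finite subsets of $\om$, there is an infinite $N\subseteq\om$ with
$a_\alpha\cap\bigcup_{n\in N}I_n$ finite for all sufficiently large
$\alpha<\bfrak$.
\end{itemize}

\begin{proposition}\label{prop:T}
If \textup{(T)} holds, then there is a $\kappa$-set that is not a
$\lambda$-set. If $\bfrak=\dfrak$, the converse also holds.
\end{proposition}
\begin{proof}
Assume (T). Choose a $\bfrak$-scale with $x_\alpha\subseteq a_\alpha$
and let $X=\Fin\cup\{x_\alpha:\alpha<\bfrak\}$. By
Lemma~\ref{lem:roth}, $X$ is not a $\lambda$-set. Let $(M_n)_{n<\om}$
be pairwise disjoint finite subsets of $X$. Only finitely many finite
sets have a given maximum. After passing to a subsequence, we may
therefore assume that $\varnothing\notin M_n$ for all $n$ and that the
sets $I_n=\{\max s:s\in M_n\cap\Fin\}$ are pairwise disjoint. Take $N$
from (T), and put $I=\bigcup_{n\in N}I_n$ and $C=\bigcup_{n\in N}M_n$.
The $F_\sigma$ set
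\[
H=\bigcup_{j<\om}\{z\subseteq\om:j\in z\text{ and }
z\cap I\subseteq[0,j)\}
\]
contains a tail of the scale and misses $C\cap\Fin$. Thus $C\cap\Fin$
lies in $X\setminus H$, a $G_\delta$ subset of $X$ of cardinality less
than $\bfrak$. By Lemma~\ref{lem:union}, $C\cap\Fin$ is $G_\delta$ in
$X$. So is $C\setminus\Fin$, by Lemma~\ref{lem:roth}(iii). Hence $C$
is $G_\delta$, and $X$ is a $\kappa$-set.

Now assume $\bfrak=\dfrak$, and fix a $<^*$-increasing dominating
family $(g_\alpha)_{\alpha<\bfrak}$. Let $X$ be a $\kappa$-set in which
$C=\{c_k:k<\om\}$ is not $G_\delta$. By Lemma~\ref{lem:test}, there
are points $y_\alpha\in X$ such that the sets
$a_\alpha=J_{g_\alpha}(y_\alpha)$ are infinite. Given pairwise
disjoint finite sets $I_n\subseteq\om$, choose an infinite $N$ such
that $P=\{c_k:k\in I\}$ is $G_\delta$, where $I=\bigcup_{n\in N}I_n$.
Write $P=\bigcap_kO_k$ with $O_k$ open and decreasing, and choose $g$
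with
\[
V_{k,g(k)}\subseteq O_k\setminus\{c_j:j<k\}\qquad(k\in I).
\]
Then $J_g(x)\cap I$ is finite for every $x\in X$. Hence
$a_\alpha\cap I$ is finite as soon as $g\leq^*g_\alpha$, which
proves (T).
\end{proof}

An \emph{unbounded tower} is a $\subseteq^*$-decreasing sequence
$(a_\alpha)_{\alpha<\bfrak}$ of infinite sets with unbounded
enumerations. Such towers exist under $\pfrak=\bfrak$. Miller and
Tsaban~\cite{MT} used them in a similar way for the covering property
$\mathsf S_1(\Gamma,\Gamma)$. Every unbounded tower witnesses (T).
Indeed, the sets meeting all but finitely many $I_n$ form an
$F_\sigma$ set disjoint from $\Fin$. By Lemma~\ref{lem:roth}(i), some
$a_\beta$ misses infinitely many $I_n$, and all later members of the
tower are almost disjoint from the union of these $I_n$.

\begin{corollary}
After adding $\aleph_2$ Cohen reals to a model of CH, there is a
$\kappa$-set that is not a weak $\lambda$-set. The existence of such a
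set is also consistent with $\sfrak<\bfrak$.
\end{corollary}
\begin{proof}
In the Cohen model $\pfrak=\bfrak=\aleph_1$, so there is an unbounded
tower. For the second model, start with $\pfrak=\cfrak=\aleph_2$ and
an unbounded tower, and add $\aleph_1$ random reals with the measure
algebra. This forcing is ccc and $\om^\om$-bounding, so $\bfrak$
remains $\aleph_2$ and the tower remains unbounded. The $\aleph_1$
random reals form a splitting family, so $\sfrak=\aleph_1$. In both
models Proposition~\ref{prop:T} gives a $\kappa$-set that is not a
$\lambda$-set, and in both every weak $\lambda$-set is a $\lambda$-set
\cite[Theorems~2 and~3]{CRR}.
\end{proof}

Theorem~\ref{thm:main} shows that the Borel hierarchy of a
$\lambda$-set need not stop at the second level. Its proof uses a
property of $G_\delta$ sets and gives no information about higher
levels.

\begin{problem}
Does ZFC prove that some $\lambda$-set has an $F_{\sigma\delta}$ subset
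that is not $G_{\delta\sigma}$? Does it prove that some $\lambda$-set
has a Borel hierarchy of length $\om_1$?
\end{problem}

\section*{Use of generative AI}
The proofs and the text of this paper were produced by Claude
(Anthropic).

\begin{thebibliography}{99}

\bibitem{BG}
T. Banakh and S. Gabriyelyan,
\emph{Baire category properties of some Baire type function spaces},
Topology Appl. \textbf{272} (2020), 107078.

\bibitem{BD}
J. E. Baumgartner and P. Dordal,
\emph{Adjoining dominating functions},
J. Symbolic Logic \textbf{50} (1985), 94--101.

\bibitem{Blass}
A. Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BH}
J. Brendle and M. Hru\v s\'ak,
\emph{Countable Fr\'echet Boolean groups: an independence result},
J. Symbolic Logic \textbf{74} (2009), 1061--1068.

\bibitem{CRR}
C. I. Corral Rojas, V. de Oliveira Rodrigues, and V. dos Santos Ronchim,
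\emph{Weak $\lambda$-sets and almost-normal Isbell--Mr\'owka spaces},
arXiv:2611.11025.

\bibitem{vanDouwen}
E. K. van Douwen,
\emph{The integers and topology},
Handbook of Set-Theoretic Topology, North-Holland, 1984, 111--167.

\bibitem{Dow}
A. Dow,
\emph{Two classes of Fr\'echet--Urysohn spaces},
Proc. Amer. Math. Soc. \textbf{108} (1990), 241--247.

\bibitem{GOR}
S. Gabriyelyan, A. V. Osipov, and E. Reznichenko,
\emph{Completeness and reflexivity type properties of $B_1(X)$},
arXiv:2601.00733.

\bibitem{Mauldin}
R. D. Mauldin,
\emph{On rectangles and countably generated families},
Fund. Math. \textbf{95} (1977), 129--139.

\bibitem{MS}
S. Mazurkiewicz and E. Szpilrajn,
\emph{Sur la dimension de certains ensembles singuliers},
Fund. Math. \textbf{28} (1937), 305--308.

\bibitem{Miller1979}
A. W. Miller,
\emph{On the length of Borel hierarchies},
Ann. Math. Logic \textbf{16} (1979), 233--267.

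\bibitem{Miller1983}
A. W. Miller,
\emph{Mapping a set of reals onto the reals},
J. Symbolic Logic \textbf{48} (1983), 575--584.

\bibitem{Miller1984}
A. W. Miller,
\emph{Special subsets of the real line},
Handbook of Set-Theoretic Topology, North-Holland, 1984, 201--233.

\bibitem{MT}
A. W. Miller and B. Tsaban,
\emph{Point-cofinite covers in the Laver model},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3313--3321.

\bibitem{RRS}
V. de Oliveira Rodrigues, V. dos Santos Ronchim, and P. Szeptycki,
\emph{Special sets of reals and weak forms of normality on
Isbell--Mr\'owka spaces}, arXiv:2112.09830.

\bibitem{Osipov}
A. V. Osipov,
\emph{Baire property of space of Baire-one functions},
arXiv:2110.15496.

\bibitem{OL}
A. V. Osipov and A. E. Lipin,
\emph{A weak $\lambda$-set that is not a $\lambda$-set under
$\mathfrak p=\mathfrak c$}, arXiv:2611.06312.

\bibitem{OR}
A. V. Osipov and E. Reznichenko,
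\emph{Lindel\"of-type properties of spaces of Baire-one functions},
arXiv:2610.08206.

\bibitem{Rothberger}
F. Rothberger,
\emph{Sur un ensemble toujours de premi\`ere cat\'egorie qui est
d\'epourvu de la propri\'et\'e $\lambda$},
Fund. Math. \textbf{32} (1939), 294--300.

\end{thebibliography}
\end{document}
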